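\documentclass[letterpaper,reqno,12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\fpt}{\mathrm{fpt}}
\newcommand{\Acc}{\mathrm{Accum}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}

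\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}

\title[Accumulation points of $F$-pure thresholds]{A short proof of Sato's theorem on accumulation points of $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sato proved that an accumulation point of $F$-pure thresholds of hypersurfaces in dimension $d$ is such a threshold in dimension $d-1$, provided that its denominator is prime to the characteristic.
We give a short elementary proof, which uses neither test ideals nor the ascending chain condition.
One family of trinomials shows, in every characteristic, that the proviso is needed.
By combining the method with Artin approximation, we also prove that formal power series and polynomials in $d$ variables have the same set of $F$-pure thresholds, as conjectured by Blickle, Musta\c{t}\u{a} and Smith.
\end{abstract}

\maketitle

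\section{Introduction}

Over the complex numbers, log canonical thresholds in a given dimension can accumulate only at thresholds that occur in smaller dimension.
For smooth varieties, this was established in the works of de Fernex, Ein, Koll\'ar and Musta\c{t}\u{a} (\cite{dFM09}, \cite{Kol08}, \cite{dFEM10}), and the singular case is due to Hacon, M\textsuperscript{c}Kernan and Xu (\cite{HMX14}).

This paper concerns the corresponding question for \textit{$F$-pure thresholds} (\cite{TW04}).
Fix a prime number $p$.
Let $\TT_{d,p}$ be the set of the numbers $\fpt(A;f)$, where $(A,\m)$ ranges over the $F$-finite regular local rings of dimension $d$ and characteristic $p$, and $f$ ranges over $\m$.
We write $\Acc(S)$ for the set of accumulation points of $S \subseteq \R$.
Blickle, Musta\c{t}\u{a} and Smith expected the following.

\begin{conj}[\textup{\cite{BMS09}}]\label{conj accum}
$\Acc(\TT_{d,p}) \subseteq \TT_{d-1,p}$ for all $d \ge 2$.
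\end{conj}

Sato disproved this conjecture, and showed that it does hold for rational numbers whose denominator is prime to $p$ (\cite[Theorems 1.3 and 1.4]{Sat20}).
Our purpose is to give simple proofs of these two results.

\begin{thm}[Proposition \ref{counter}]\label{intro counter}
For every prime number $p$,
\[
\frac{p^2+2}{p^3(p^2+1)} \in \Acc(\TT_{2,p}) \setminus \TT_{1,p}.
\]
\end{thm}

The examples in \cite{Sat20} rely on the description of thresholds of homogeneous polynomials in \cite{HNWZ16}, with separate constructions for $p=2$, $p=3$ and $p \ge 5$.
We keep Sato's idea of adding a monomial of high degree, but start from a binomial, so that one multinomial expansion covers all $p$.
The main theorem is the positive statement.

\begin{thm}[Theorem \ref{main}]\label{intro main}
For every prime number $p$ and every $d \ge 2$,
\[
\Acc(\TT_{d,p}) \cap \Z_{(p)} \subseteq \TT_{d-1,p}.
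\]
\end{thm}

Here is the argument.
Write the accumulation point as $t=a/(q-1)$, with $q$ a power of $p$, and suppose that $0<t<1$.
Call $f \in \m$ \emph{$t$-rigid} if
\[
f^a \notin \m^{[q]} \quad \textup{and} \quad f^a \m \subseteq \m^{[q]}.
\]
A $t$-rigid element has threshold $t$, and an element of threshold $t$ becomes $t$-rigid after localization at a suitable prime $\p$.
Now let $f$ be a limit of power series $f_n$ whose thresholds $t_n \neq t$ tend to $t$.
Rigidity involves only finitely many coefficients and no $f_n$ is $t$-rigid, so $f$ is not $t$-rigid either.
Hence $\p \neq \m$, and $t$ occurs in smaller dimension.

The plan of passing to a limit and then localizing is the one followed in \cite{Sat20}, and the limit itself comes from \cite{dFM09} and \cite{BMS09}.
The difference lies in how the closed point is excluded.
For this step, \cite{Sat20} develops a theory of ideals of vertical type, which compares the thresholds of the ideals $(f)+\m^N$ with the shape of a two-dimensional strongly $F$-regular region.
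That proof uses the ascending chain condition and several further results of \cite{Sat19}, the rationality of thresholds, and the summation and Skoda theorems for test ideals.
None of these is needed here.
The two properties of rigidity are proved in a few lines, by arguments familiar from the work of Hern\'andez (\cite{Her12}) and Schwede (\cite{Sch08}, \cite{Sch10}) on sharp $F$-purity.
What we add is the observation that rigidity can be carried from the limit back to the sequence.
The same proof gives the version for singular pairs \cite[Theorem 4.7]{Sat20}, with strong $F$-regularity weakened to sharp $F$-purity (Theorem \ref{pairs}).

We next turn to a second conjecture.
Let $\TT_{d,p}^{\circ} \subseteq \TT_{d,p}$ consist of the thresholds at the origin of the polynomials in $\overline{\F}_p[x_1, \dots, x_d]$ that vanish there.

\begin{conj}[\textup{\cite{BMS09}}]\label{conj poly}
$\TT_{d,p}=\TT_{d,p}^{\circ}$ for all $d \ge 1$.
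\end{conj}

Sato proved this after intersecting with $\Z_{(p)}$, and without restriction when $d=2$ (\cite[Corollary 1.6 and Theorem 1.7]{Sat20}).
The first of these results follows at once from rigidity (Corollary \ref{poly Zp}).
We extend the second to every dimension, which to our knowledge is new.

\begin{thm}[Corollary \ref{poly}]\label{intro poly}
Conjecture \ref{conj poly} holds for all $p$ and $d$.
\end{thm}

Theorem \ref{intro poly} uses Artin approximation and the discreteness and rationality theorem of \cite{BMS09}.
It is proved in the last section, and nothing else depends on it.

\begin{convention}
Rings are commutative, unital and of characteristic $p$, and $q>1$ is a power of $p$.
A ring is $F$-finite if its Frobenius endomorphism $F$ is finite.
The ideal generated by the $q$-th powers of the elements of an ideal $J$ is written $J^{[q]}$.
\end{convention}

\section{Preliminaries}

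\subsection{$F$-pure thresholds}
Let $(R,\m)$ be a local ring.
An additive map $\phi: R \to R$ is \emph{$q^{-1}$-linear} if $\phi(r^q s)=r\phi(s)$ for all $r,s \in R$.
Such a map sends ideals to ideals, and it extends to any localization by $\phi(r/s)=\phi(rs^{q-1})/s$.

Suppose that $\phi$ is surjective.
For $f \in \m$ and $e \ge 0$, put
\[
\nu_e(f) := \max\{ j \ge 0 \mid \phi^e(f^jR)=R \}.
\]
We have $\nu_0(f)=0$, and the equality $\phi(f^{qj}R)=f^jR$ gives $q\nu_e(f) \le \nu_{e+1}(f)<q(\nu_e(f)+1)$.
Thus there is a unique number $\fpt(\phi;f) \in [0,1]$ with
\begin{equation}\label{nested}
\frac{\nu_e(f)}{q^e} \le \fpt(\phi;f) \le \frac{\nu_e(f)+1}{q^e} \quad \textup{for all } e \ge 0.
\end{equation}

Let now $(A,\m)$ be an $F$-finite regular local ring and $q=p^s$.
Then $F^s_*A$ is a free $A$-module, and $\Hom_A(F^s_*A,A)$ is free of rank one over $F^s_*A$.
We call a generator $\phi$ a \emph{trace map}.
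It is surjective, its iterates and localizations are again trace maps, and for ideals $I, J \subseteq A$ one has
\begin{equation}\label{fedder}
\phi^e(I) \subseteq J \iff I \subseteq J^{[q^e]}
\end{equation}
(see \cite[Lemma 1.6]{Fed83} and \cite[Section 3]{Sch09}).
For a trace map we therefore get
\[
\nu_e(f)=\max\{ j \ge 0 \mid f^j \notin \m^{[q^e]} \},
\]
so that $\fpt(\phi;f)$ is the usual \emph{$F$-pure threshold} $\fpt(A;f)$ (\cite[Proposition 3.2]{BMS09}).

The last formula shows that the threshold is unaffected by completion and, for power series, by enlarging the coefficient field or adding variables.
Hence every element of $\TT_{d,p}$ is attained in some $k[[x_1, \dots, x_d]]$ with $k$ algebraically closed, and the sets $\TT_{d,p}$ and $\TT_{d,p}^{\circ}$ increase with $d$.
It also shows that $\TT_{1,p}=\TT_{1,p}^{\circ}=\{0,1,1/2,1/3, \dots\}$.

\subsection{Ultraproduct}
Fix a non-principal ultrafilter $\U$ on $\N$.
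A property holds for \emph{almost all} $n$ if the set of such $n$ belongs to $\U$.
Given perfect fields $k_n$ $(n \in \N)$, their \emph{ultraproduct} $K$ is the quotient of $\prod_n k_n$ by the ideal of sequences that vanish for almost all $n$.
It is a perfect field, so $K[[x_1, \dots, x_d]]$ is $F$-finite.

The \emph{limit} of a sequence $f_n \in k_n[[x_1, \dots, x_d]]$ is the series $f \in K[[x_1, \dots, x_d]]$ obtained by taking, for each monomial, the class of the sequence of its coefficients (cf.~\cite[Section 3]{BMS09}).
We write $\m=(x_1, \dots, x_d)$ in each of these rings.

\begin{lem}\label{transfer}
Let $\mu$ be a monomial and $j,e \ge 0$ be integers.
Then $\mu f^j \in \m^{[q^e]}$ if and only if $\mu f_n^j \in \m^{[q^e]}$ for almost all $n$.
The same is true with $\notin$ in place of $\in$.
\end{lem}

\begin{proof}
Membership amounts to the vanishing of finitely many polynomials over $\F_p$ in the coefficients of the series.
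The second assertion holds because $\U$ contains exactly one of any two complementary sets.
\end{proof}

\section{Construction of counterexamples}

\begin{prop}[Theorem \ref{intro counter}]\label{counter}
Put $b:=p^2+1$, $q:=p^3$ and $t:=(b+1)/(bq)$.
For $Q=p^{4n+2}$ with $n \ge 1$, the trinomial
\[
f:=x^{q-1}+x^by^q+y^Q \in A:=\F_p[[x,y]]
\]
satisfies $t<\fpt(A;f)<t+2/Q$.
Consequently, $t \in \Acc(\TT_{2,p}) \setminus \TT_{1,p}$.
\end{prop}

\begin{proof}
Since $Q$ is an odd power of $p^2$, the number $r:=(Q+1)/b$ is an integer, and it is prime to $p$.
We have $f^Q \equiv x^{(q-1)Q}$ modulo $y^{qQ}$, and so
\[
f^{Q+j} \in \m^{[qQ]} \iff f^j \in \fa:=(x^Q,y^{qQ}).
\]
As $b \le q-1$, we have $f \in (x^b,y^Q)$, whence $f^{r+q} \in \fa$.

The points $(q-1,0)$, $(b,q)$ and $(0,Q)$ are not collinear, for otherwise $Q$ would divide $q(q-1)$.
The monomials in the multinomial expansion of $f^r$ are therefore distinct, and $f^r$ contains the non-zero term
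\[
r\,x^{b(r-1)}y^{q(r-1)+Q}.
\]
Here $b(r-1)<Q$ and $q(r-1)+Q<qQ/b+Q<qQ$, so $f^r \notin \fa$.
By \eqref{nested}, applied with base $p$,
\[
\frac{Q+r}{qQ} \le \fpt(A;f) \le \frac{Q+r}{qQ}+\frac{1}{Q}, \quad \textup{where} \quad \frac{Q+r}{qQ}=t+\frac{1}{bqQ}.
\]
This proves the inequalities.
Finally, if $1/t$ were an integer, then $b+1=p^2+2$ would divide $p^3$, which is impossible because $p^2<p^2+2<p^3$.
\end{proof}

\section{Positive results}

Let $(R,\m)$ be a local ring with a surjective $q^{-1}$-linear map $\phi$, let $0<a<q-1$ be an integer, and put $t:=a/(q-1)$.
To $f \in \m$ we attach the $q^{-1}$-linear map $\psi(r):=\phi(f^ar)$.
By induction on $e$,
\begin{equation}\label{iterate}
\psi^e(r)=\phi^e(f^{a_e}r), \quad \textup{where } a_e:=a\,\frac{q^e-1}{q-1}.
\end{equation}

\begin{defn}
We say that $f$ is \emph{$t$-rigid} in $R$ if $\psi(R)=R$ and $\psi(\m) \subseteq \m$.
\end{defn}

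When $\phi$ is a trace map of a regular ring, \eqref{fedder} turns this into
\begin{equation}\label{rigid}
f^a \notin \m^{[q]} \quad \textup{and} \quad f^a\m \subseteq \m^{[q]}.
\end{equation}
In the language of \cite{Sch10}, the pair $(R,f^t)$ is then sharply $F$-pure and the closed point is a center of $F$-purity.
In the next proof, the surjectivity of $\psi$ and the radicality of $J$ are instances of known facts (cf.~\cite{Her12} and \cite[Corollary 3.15]{Sch08}, respectively).

\begin{prop}\label{key}
For $f \in \m$, the following hold.
\begin{enumerate}
\item[$(1)$] If $f$ is $t$-rigid in $R$, then $\fpt(\phi;f)=t$.
\item[$(2)$] If $\fpt(\phi;f)=t$, then $f$ is $t$-rigid in $R_\p$ for some prime ideal $\p$ containing $f$.
\end{enumerate}
\end{prop}

\begin{proof}
The number $tq^e=a_e+t$ lies strictly between the integers $a_e$ and $a_e+1$.
By \eqref{nested}, we have $\fpt(\phi;f)=t$ if and only if $\nu_e(f)=a_e$ for all $e$.
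By \eqref{iterate}, this is equivalent to
\begin{equation}\label{criterion}
\psi^e(R)=R \quad \textup{and} \quad \psi^e(fR) \subseteq \m \quad \textup{for all } e \ge 0.
\end{equation}
Since $fR \subseteq \m$, assertion (1) follows.

For (2), put $J:=\sum_{e \ge 0} \psi^e(fR)$.
Then $\psi(J) \subseteq J$, and $f \in J \subseteq \m$ by \eqref{criterion}.
Choose $u \in R$ with $\psi(u)=1$.
If $c^q \in J$, then $c=\psi(c^qu) \in J$, so the ideal $J$ is radical.
A minimal prime $\p$ of $J$ thus satisfies $JR_\p=\p R_\p$.
The extension of $\psi$ to $R_\p$ is surjective and maps $JR_\p$ into itself, which means that $f$ is $t$-rigid in $R_\p$.
\end{proof}

\begin{thm}[Theorem \ref{intro main}]\label{main}
If $d \ge 2$, then $\Acc(\TT_{d,p}) \cap \Z_{(p)} \subseteq \TT_{d-1,p}$.
\end{thm}

\begin{proof}
Let $t$ belong to the left-hand side.
Since $0,1 \in \TT_{d-1,p}$, we may assume that $0<t<1$ and write $t=a/(q-1)$.
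Choose perfect fields $k_n$ and series $f_n \in \m \subseteq k_n[[x_1, \dots, x_d]]$ whose thresholds $t_n$ are different from $t$ and converge to $t$.
Let $f \in A:=K[[x_1, \dots, x_d]]$ be their limit.

For each $e$, Lemma \ref{transfer} gives $\nu_e(f)=\nu_e(f_n)$ for almost all $n$, so that $|\fpt(A;f)-t_n| \le q^{-e}$ for infinitely many $n$.
Hence $\fpt(A;f)=t$.
By Proposition \ref{key}, there is a prime $\p \ni f$ such that $f$ is $t$-rigid in $A_\p$, and $\fpt(A_\p;f)=t$.

Suppose that $\p=\m$.
Then $f^a \notin \m^{[q]}$ and $x_1f^a, \dots, x_df^a \in \m^{[q]}$.
By Lemma \ref{transfer}, almost all $f_n$ satisfy these $d+1$ conditions, and hence are $t$-rigid.
Proposition \ref{key} (1) yields $t_n=t$, a contradiction.
Thus $\p \neq \m$.
As $f \neq 0$, we have $1 \le \dim A_\p \le d-1$, and so $t \in \TT_{d-1,p}$.
\end{proof}

\begin{cor}\label{poly Zp}
If $d \ge 1$, then $\TT_{d,p} \cap \Z_{(p)} \subseteq \TT_{d,p}^{\circ}$.
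\end{cor}

\begin{proof}
It suffices to treat $t=a/(q-1) \in \TT_{d,p}$ with $0<t<1$.
Applying Proposition \ref{key} (2) and completing, we find a solution $f \in \m$ of \eqref{rigid} in some $k[[x_1, \dots, x_r]]$ with $r \le d$.
We may discard the terms of $f$ that lie in $\m^{[q]}$.
The finitely many remaining coefficients form a $k$-point of the locally closed subset of an affine space over $\F_p$ defined by \eqref{rigid}.
By the Nullstellensatz this subset has an $\overline{\F}_p$-point, and the corresponding polynomial has threshold $t$ by Proposition \ref{key} (1).
\end{proof}

We close this section with the singular case, where only the construction of the limit changes.
Let $(R,\m,k)$ be an $F$-finite Noetherian normal local ring and $\D$ be an effective $\Q$-divisor such that $(q-1)(K_R+\D)$ is Cartier for some $q=p^s$.
The $F^s_*R$-module $\Hom_R(F^s_*R((q-1)\D),R)$ has a single generator $\phi$, and $\phi^e$ is the corresponding generator for $q^e$ (\cite[Lemma 3.1 and Theorem 3.11]{Sch09}).
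Since splittings can be iterated, $(R,\D,f^\lambda)$ is sharply $F$-pure if and only if $\phi^e(f^{\lceil \lambda(q^e-1) \rceil}R)=R$ for one, or equivalently for infinitely many, $e>0$.
Thus $(R,\D)$ is sharply $F$-pure exactly when $\phi: R \to R$ is surjective.
In that case the supremum $\fpt(R,\D;f)$ of these $\lambda$ equals $\fpt(\phi;f)$.

The \emph{catapower} $R_\#$ is the quotient of the ultrapower of $R$ by the intersection of the powers of its maximal ideal.
We write $[g_n] \in R_\#$ for the class of a sequence in $R$, and $\D_\#$ for the pullback of $\D$.
We need two facts on base change.
First, $R_\# \cong \widehat{R} \,\widehat{\otimes}_k K$, where $K$ is the ultrapower of $k$ (\cite[Theorem 8.1.19]{Scho10}); this is an $F$-finite normal local ring, flat over $R$, with maximal ideal $\m R_\#$.
Second, $F^i_*R \otimes_R R_\# \cong F^i_*R_\#$ for all $i$, the divisor $(q-1)(K_{R_\#}+\D_\#)$ is Cartier, and its generator $\phi_\#$ may be taken to extend $\phi$ (\cite[Proposition 2.10]{Sat19}).

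\begin{thm}\label{pairs}
Suppose that $(R,\D)$ as above is sharply $F$-pure of dimension $d \ge 2$.
If $t \in \Z_{(p)}$ is an accumulation point of $\{\fpt(R,\D;f) \mid f \in \m\}$, then $t$ is the $F$-pure threshold of a principal ideal on the localization of $(R_\#,\D_\#)$ at a non-zero prime of height less than $d$.
\end{thm}

\begin{proof}
The values $0$ and $1$ occur at any height one prime outside the support of $\D_\#$.
So assume that $0<t<1$, and replace $q$ by a power for which $a:=t(q-1)$ is an integer.

Fix $e$ and generators $b_1, \dots, b_l$ of $R$ as a module over its subring of $q^e$-th powers.
They also generate $R_\#$ over its subring of $q^e$-th powers.
For $g=[g_n]$, writing $g_n=\sum_j c_{nj}^{q^e}b_j$ shows that $\phi_\#^e(g)=[\phi^e(g_n)]$.
The ideal $\phi_\#^e(gR_\#)$ is therefore generated by the $l$ elements $[\phi^e(g_nb_j)]$, and
\[
\phi_\#^e(gR_\#)=R_\# \iff \phi^e(g_nR)=R \textup{ for almost all } n.
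\]

Take $f_n \in \m$ with thresholds $t_n \neq t$ tending to $t$, and put $f:=[f_n]$.
The equivalence for $g=f^j$ gives $\fpt(\phi_\#;f)=t$, as in Theorem \ref{main}.
No $f_n$ is $t$-rigid, so the equivalence for $g=f^a$ and $g=x_if^a$, where the $x_i$ generate $\m$, shows that $f$ is not $t$-rigid in $R_\#$.
The prime supplied by Proposition \ref{key} (2) is thus not maximal, and the threshold of $f$ there is $t$ by Proposition \ref{key} (1).
\end{proof}

\section{Thresholds of polynomials}

In this section, $k$ is algebraically closed, $A:=k[[x_1, \dots, x_d]]$, and $A^h \subseteq A$ is the henselization of $k[x_1, \dots, x_d]$ at the origin.
We quote three results.
\begin{enumerate}
\item[(A)] (\cite[Theorem 1.10]{Art69}) If a finite system of polynomial equations over $A^h$ has a solution in $A$, then for any $N$ it has a solution in $A^h$ congruent to the given one modulo $\m^N$.
\item[(B)] (\cite[Theorem 1.1 and Lemma 2.1]{BMS09}) For $0 \neq f \in \m$, the jumping exponents of the test ideals $\tau(f^\lambda)$, among which is $\fpt(A;f)$, are rational and have no accumulation point. Moreover, $\tau(f^{j/q^e})=\phi^e(f^jA)$ for a $q^{-1}$-linear trace map $\phi$.
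\item[(C)] (\cite[Theorem 3.5]{BMS09}) The thresholds at the origin of the polynomials in $k[x_1, \dots, x_d]$ vanishing there form the set $\TT_{d,p}^{\circ}$, independently of $k$.
\end{enumerate}
We pass first from $A$ to $A^h$, and then from $A^h$ to polynomials.
The same two steps are used to algebraize analytic germs up to homeomorphism (see \cite{BPR17}).

\begin{prop}\label{algebraic}
For every non-zero $f \in \m$, there is $g \in A^h \cap \m$ with $\fpt(A;g)=\fpt(A;f)$.
\end{prop}

\begin{proof}
Put $t:=\fpt(A;f) \in (0,1]$.
By (B), we can choose $q$ such that $a:=q(q-1)t$ is an integer.
Each $r \in A$ is uniquely a sum $\sum_\mu r_\mu^q \mu$ over the monomials $\mu$ with all exponents less than $q$.
We use the trace map $\phi(r):=r_\omega$, where $\omega:=(x_1 \cdots x_d)^{q-1}$.
For $g \in \m$, put $\psi_g(r):=\phi(g^ar)$.

Formula \eqref{iterate} remains valid, now with $a_e=tq^{e+1}-qt$.
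By \eqref{nested}, $\fpt(A;g)=t$ if and only if $a_e \le \nu_{e+1}(g)<a_e+q+1$ for all $e$.
By \eqref{fedder}, this says that
\begin{equation}\label{general criterion}
\psi_g^e(A) \not\subseteq \m^{[q]} \quad \textup{and} \quad \psi_g^e(g^{q+1}A) \subseteq \m^{[q]} \quad \textup{for all } e \ge 0.
\end{equation}
Hence $\fpt(A;g)=t$ as soon as there are ideals $I,J \subseteq A$ with
\begin{equation}\label{IJ}
I \subseteq \psi_g(I), \qquad I \not\subseteq \m^{[q]}, \qquad \psi_g(J) \subseteq J, \qquad g^{q+1} \in J \subseteq \m^{[q]}.
\end{equation}
For $g=f$ such ideals exist, by \eqref{general criterion}.
Indeed, we can take $J:=\sum_{e \ge 0} \psi_f^e(f^{q+1}A)$, and let $I$ be the eventual value of the descending chain $\psi_f^e(A)=\tau(f^{a_e/q^e})$, which stabilizes by (B) because $a_e/q^e<qt$.

Write $I=(u_1, \dots, u_l)$ and $J=(v_1, \dots, v_l)$ with $v_1=g^{q+1}$.
Apart from $I \not\subseteq \m^{[q]}$, the conditions \eqref{IJ} say that there are $c_{ij}, c'_{ij}, c''_{ij}, w_{i\mu} \in A$ such that, for all $i$,
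\begin{align*}
g^a \sum_j c_{ij}u_j &= u_i^q\omega+\sum_{\mu \neq \omega} w_{i\mu}^q\mu, &
g^av_i &= \sum_j c'_{ij}v_j^q, \\
v_1 &= g^{q+1}, &
v_i &= \sum_j c''_{ij}x_j^q.
\end{align*}
Regard this as a polynomial system over $k[x_1, \dots, x_d]$ in the unknowns $g$, $u_i$, $v_i$, $c_{ij}$, $c'_{ij}$, $c''_{ij}$ and $w_{i\mu}$.
It has a solution in $A$ with $g=f$ and with some $u_i \notin \m^{[q]}$.
By (A), it has a solution in $A^h$ congruent to this one modulo $\m^{[q]}$.
The new solution still has $g \in \m$ and some $u_i \notin \m^{[q]}$.
It therefore satisfies all of \eqref{IJ}, and $\fpt(A;g)=t$.
\end{proof}

The following is a version, for hypersurfaces over $k$, of a theorem of Bochnak and Kucharz on real and complex Nash germs (\cite{BK84}).

\begin{lem}\label{projection}
For every non-zero $g \in A^h \cap \m$, there are a regular system of parameters $y_1, \dots, y_d$ of $A$ and a polynomial $h \in k[Y_1, \dots, Y_d]$ such that $gA=h(y_1, \dots, y_d)A$.
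\end{lem}

\begin{proof}
The element $g$ is defined on an \'etale neighborhood of the origin.
So there are a finitely generated $k$-domain $B$ of dimension $d$ and a maximal ideal $\n \subseteq B$ with $\widehat{B_\n}=A$ and $g \in \n$.
The ring $C:=B/gB$ has dimension $d-1$.
Choose generators of the $k$-algebra $B$ lying in $\n$, and let $y_1, \dots, y_{d-1}$ be general linear combinations of them.
These are linearly independent in $\n/\n^2$, and $C$ is finite over $k[y_1, \dots, y_{d-1}]$ by Noether normalization.
In particular, only finitely many maximal ideals of $B$ contain $(g,y_1, \dots, y_{d-1})$.
By the Chinese remainder theorem, there is $y_d \in \n$ which completes a basis of $\n/\n^2$ and lies in none of these ideals other than $\n$.
Then $(g,y_1, \dots, y_d)=\n$.

Let $P$ be the localization of $k[Y]=k[Y_1, \dots, Y_d]$ at the origin, and let $Y_i$ act as $y_i$.
The $P$-algebra $C':=C \otimes_{k[Y]} P$ is finite, and $C'/(Y)C'=B/\n=k$.
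By Nakayama's lemma, $C'=P/\fa$ for some ideal $\fa$.
Thus $C'$ is local, and so it equals $B_\n/gB_\n$.
Completing, we see that the isomorphism $\widehat{P} \to A$ given by $Y_i \mapsto y_i$ carries $\fa\widehat{P}$ onto $gA$.
The ideal $\fa$ is generated by polynomials, and one of them generates the principal ideal $\fa\widehat{P}$, again by Nakayama's lemma.
\end{proof}

\begin{cor}[Theorem \ref{intro poly}]\label{poly}
If $d \ge 1$, then $\TT_{d,p}=\TT_{d,p}^{\circ}$.
\end{cor}

\begin{proof}
Both sets contain $0$.
A non-zero $t \in \TT_{d,p}$ is attained in $A$ for a suitable $k$, and hence by some non-zero $g \in A^h$ by Proposition \ref{algebraic}.
The threshold depends only on the ideal $gA$, so the polynomial $h$ of Lemma \ref{projection} has threshold $t$ at the origin.
Now (C) gives $t \in \TT_{d,p}^{\circ}$.
\end{proof}

\end{document}
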